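\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Gm}{\mb{G}_m}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eu}[1]{\langle #1\rangle}

\begin{document}

\title{The integral Chow ring of the stack of smooth surfaces in $\mb{P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations, in closed form, for the integral Chow ring of the stack of smooth complex surfaces of degree $d$ in $\mb{P}^3$, for every $d\ge 3$. The four relations obtained by marking a singular point suffice exactly at the primes not dividing $d-1$. At a prime $p$ dividing $d-1$, the remaining relations come from surfaces with $p,p^2,\ldots$ conjugate singular points.

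The discriminant is never stratified by singularity type. Instead we treat multiple point classes as an exponential operation on complex cobordism, and we compare them with arbitrary cycles on the fixed loci of elementary abelian $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

We determine the equivariant Chow classes supported on the discriminant of quaternary forms. Let $V=\mb{C}^4$, let $W=\mathrm{Sym}^dV^\vee$ with $d\ge3$, and let $\Delta\subset W$ be the set of singular forms. The stack
$$\mc{X}_d=[(\mb{P}(W)\setminus\mb{P}(\Delta))/GL_4]=[(W\setminus\Delta)/GL_4\times\Gm]$$
parametrizes rank $4$ vector bundles together with a family of smooth degree $d$ surfaces in the projectivization. Excision gives
$$A^\bullet(\mc{X}_d)=\mb{Z}[c_1,c_2,c_3,c_4,h]/I,$$
where $c_i=c_i(V^\vee)$, $h$ is the hyperplane class of $\mb{P}(W)$, and $I$ is the ideal of classes supported on $\Delta$.

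For binary forms, the corresponding ideal was found by Edidin and Fulghesu \cite{EF09}, and $PGL_2$-equivariantly by Di Lorenzo \cite{DL}. Building on \cite{FNR}, Spink and Tseng \cite{ST} computed the integral classes of all coincident root strata and their rational excision ideals. They noted that the classes of strata need not generate integrally. Quadrics were treated in \cite{Pan,EF08}. Fulghesu and Vistoli \cite{FV} set up the problem for all hypersurfaces and solved it for plane cubics, and with Di Lorenzo they solved it for plane quartics \cite{DFV}. Both proofs go through the types of singular curves one by one, which is not possible in arbitrary degree. We know of no published case with $d\ge3$ and more than three variables.

\subsection{The presentation}
Put $q=d-1$. Let $x_0,\ldots,x_3$ be the Chern roots of $V^\vee$, and let $e_i$ be the elementary symmetric polynomials. For $1\le i\le4$ define
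$$\alpha_i=q^{4-i}\big(e_i(x_0+h,\ldots,x_3+h)-(-q)^ic_i\big),\qquad b_i=e_i(dx_0+h,\ldots,dx_3+h).$$
The $\alpha_i$ generate the ideal of classes pushed forward from the variety of surfaces with a marked singular point \cite[Theorem 4.5]{FV}.

Put $b_2'=b_2+qb_1^2$. Write $s_\lambda$, $h_n$ and $\pi_n$ for the Schur, complete and power sum polynomials in \emph{three} variables. In the next statement they are expressed in the elementary symmetric polynomials, for which $b_1,b_2,b_3$ are then substituted.

\begin{thm}[Sections \ref{sec:tame} and \ref{sec:proof}]\label{main}
Let $d\ge3$, let $p$ be a prime, and let $p^v$ be the largest power of $p$ dividing $q=d-1$. The ideal $I\otimes\mb{Z}_{(p)}$ is generated by $\alpha_1,\ldots,\alpha_4$ and the following elements.
\begin{enumerate}
\item If $v=0$, no others.
\item If $v\ge1$ and $p=2$,
$$\tfrac{q^2}{2}\,b_1b_2'\qquad\text{and}\qquad 2^k(b_1b_3)^{2^{v-1-k}}\quad(0\le k\le v-1).$$
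\item If $v\ge1$ and $p$ is odd, then with $g_1=s_{(p-2,1,1)}$ and $g_2=s_{(p-1,p-1,1)}$,
\begin{align*}
\theta_1&=\tfrac qp\,\big(g_1+2q\,b_2'\,h_{p-2}\big),\\
\theta_2&=\tfrac qp\,\big(2g_2-q\,b_2'\,h_{p-2}\,\pi_{p-1}\big),\\
\theta_3&=\tfrac{q^2}{p}\,b_2'\,(b_1^2-4b_2)\,h_{p-2}^2,
\end{align*}
and $p^kg_1^{p^{v-1-k}}$, $p^kg_2^{p^{v-1-k}}$ for $0\le k\le v-2$. If $q=p\ge5$, one also adds the coefficients of
$$\tau=\prod_{i+j=d}(ix_1+jx_2+h)\prod_{i+j=q}(ix_1+jx_2+x_3+h)$$
in a basis of $\mb{Z}[x_0,\ldots,x_3,h]$ over $\mb{Z}[c_1,\ldots,c_4,h]$.
\end{enumerate}
\end{thm}

The polynomial $\tau$ is the class of the linear space of surfaces tangent to a fixed plane along a fixed line. All such surfaces are singular, so the coefficients of $\tau$ lie in $I$. We do not claim that the list of generators is minimal.

\begin{rmk}\label{global}
The $\alpha_i$ are the coefficients of $\prod(qt+h+x_i)-q^4\prod(t-x_i)$. Rewriting this polynomial in the variable $dt+h$ shows that $n_ib_i\in(\alpha_1,\ldots,\alpha_4)$, where $n_i=q^{4-i}(1-(-q)^i)$. For $p\mid q$ it also shows that, $p$-locally,
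$$(\alpha_1,\ldots,\alpha_4)=(q^3b_1,\ q^2b_2,\ qb_3,\ b_4).$$
So one obtains generators of $I$ over $\mb{Z}$ by multiplying each polynomial in the $b_i$ listed at $p$ by the prime-to-$p$ part of $n_1n_2n_3$.
\end{rmk}

\begin{exmp}
For quartic K3 surfaces and for quintic surfaces,
\begin{align*}
A^\bullet(\mc{X}_4)&=\frac{\mb{Z}[c_1,\ldots,c_4,h]}{\big(\alpha_1,\ldots,\alpha_4,\ 28(b_3+6b_1b_2'),\ 12b_1b_2'(b_1^2-b_2)\big)},\\
A^\bullet(\mc{X}_5)&=\frac{\mb{Z}[c_1,\ldots,c_4,h]}{\big(\alpha_1,\ldots,\alpha_4,\ 40b_1b_2',\ 10b_1b_3,\ 5b_1^2b_3^2\big)}.
\end{align*}
\end{exmp}

\subsection{The $PGL_4$ quotient}
For odd $d$, choose integers $a,b$ with $bd-4a=1$. The character $ac_1+bh$ of $GL_4\times\Gm$ splits off the central $\Gm$ that acts trivially on $W$. This gives the following.

\begin{cor}
For odd $d\ge3$, the integral Chow ring of the moduli stack $[(\mb{P}(W)\setminus\mb{P}(\Delta))/PGL_4]$ is $A^\bullet(\mc{X}_d)/(ac_1+bh)$.
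\end{cor}

We do not treat the $PGL_4$ quotient for even $d$, or hypersurfaces of higher dimension.

\subsection{Method and related work}
A cycle on $\Delta$ can give a new relation at $p$ only if every closed singular point of its generic surface has degree divisible by $p$. Such a cycle is accounted for by an integral over a Hilbert scheme of points, unless its singular points impose dependent conditions. We cannot classify the dependent configurations. We show instead that the ideal of Hilbert scheme integrals is, outside a range of small degrees, an intersection of explicit primary ideals (Sections \ref{sec:tests} and \ref{sec:proof}). Membership in each of these depends only on cycles of bounded codimension in the fixed locus of a finite group. In that range the dependent configurations can be handled (Section \ref{sec:excision}).

Several ingredients have antecedents. That multisingularity classes are operations on cobordism is an idea of Kazarian \cite{Kaz}, carried out with Hilbert schemes by Ohmoto \cite{Ohm}; see also \cite{EGL}. Lemma \ref{ppoint} is a form of Vishik's symmetric operations \cite{Vishik}, and the group theory in Lemma \ref{generators} follows Quillen and Totaro (see \cite{Totaro}). Lemma \ref{Jlemma} is a computation in the style of St\"ohr and Voloch \cite{SV}. The odd classes in Section \ref{sec:tame} are those of Peters and Steenbrink \cite{PS}, which Gorinov \cite{Gor} related to orders of automorphism groups. We prove the versions that we use.

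\section{Background and conventions}
\noindent Conventions:
\begin{enumerate}
\item The base field is $\mb{C}$. A prime $p$ is fixed, and Chow groups, cohomology and cobordism are localized at $p$.
\item Characters are written additively and identified with their first Chern classes. The coordinate $X_i$ on $\mb{P}^3$ has weight $x_i$, and $t=c_1(\OO(1))$. At the $j$th coordinate point, $t$ restricts to $x_j$ and the tangent weights are the $x_j-x_i$.
\item $(\alpha)$ denotes the ideal $(\alpha_1,\ldots,\alpha_4)$.
\item A field is \emph{$p$-special} if all of its finite extensions have $p$-power degree. Every field of characteristic zero has a $p$-special closure, which is a union of finite extensions of degree prime to $p$.
\end{enumerate}

\subsection{Equivariant Chow groups}\label{sec:equivariant}
If a torus $T$ acts on $X$, we write $X_T$ for a finite dimensional approximation of the Borel construction \cite{EG}. A subvariety of $X_T$ gives a point of $X$ over its function field, defined up to $T$.

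The group $A^T_\bullet(X)$ is generated over $A_T^\bullet$ by invariant subvarieties. It changes by extension of scalars under a homomorphism of tori, and also under restriction from $GL_4\times\Gm$ to its maximal torus \cite[Sections 2 and 6]{Brion}. The ring extension in the last case is free, so ideals may be compared after making it.

\subsection{Layers}
Let $\mf{a}$ be a homogeneous ideal in a polynomial ring over $\mb{Z}_{(p)}$. Its \emph{$k$th layer} is the ideal
$$\lambda_k(\mf{a})=\{y\bmod p\ \mid\ p^ky\in\mf{a}\}.$$
Layers commute with flat extensions. If $\mf{a}\subset\mf{a}'$ have the same layers in degree $n$, then $\mf{a}_n$ is $p$-adically dense in $\mf{a}'_n$, so $\mf{a}_n=\mf{a}'_n$.

\subsection{Finite subschemes of $\mb{P}^3$}
We use two known facts.
\begin{enumerate}
\item[(H1)] A subscheme of length at most $2d+1$ imposes independent conditions on forms of degree $d$, unless it meets some line in length at least $d+2$ \cite[Lemma 34]{BGI}.
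\item[(H2)] Let $Z$ be finite and reduced, with Hilbert function $H_Z$, and put $\delta(i)=H_Z(i)-H_Z(i-1)$. If $\delta(i)\le i$, then $\delta(i+1)\le\delta(i)$ by Macaulay's theorem. If moreover $\delta(i+1)=\delta(i)>0$, then the forms of degree at most $i$ vanishing on $Z$ cut out a one-dimensional scheme of degree $\delta(i)$ \cite[Theorem 3.6]{BGM}.
\end{enumerate}

\section{Primes not dividing $d-1$}\label{sec:tame}
In this section $p\nmid q$.

\begin{lem}\label{sylow}
Some smooth form has a stabilizer $\Gamma\subset U(4)$ whose order is divisible by the $p$-part of $n_1n_2n_3n_4$.
\end{lem}
\begin{proof}
The loop $Y_1^qY_2+Y_2^qY_3+\cdots+Y_e^qY_1$ is smooth. It is fixed by a diagonal cyclic group of order $|(-q)^e-1|$, and by the cyclic shift of the variables.

If $p$ is odd or $4\mid d$, let $e$ be the order of $-q$ modulo $p$, and put $l=\lfloor4/e\rfloor$. Then $\prod n_i$ has the same $p$-part as $((-q)^e-1)^l\,l!$. Take the sum of $l$ loops of length $e$ and the $d$th powers of the remaining variables.

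If $p=2$ and $d\equiv2\pmod4$, then $\prod n_i$ has the same $2$-part as $8(q^2-1)^2$. Take the sum of two loops of length $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $G=U(4)\times U(1)$, with maximal torus $T_c$. Let $F\to BT_c$ be the bundle of unitary isomorphisms between the split bundles with Chern roots $x_i+h$ and $-qx_i$. It is a homotopy pullback of the diagonal $BU(4)\to BU(4)^2$. By Munkholm's theorem \cite{Munkholm}, the Eilenberg--Moore spectral sequence over $\mb{Z}_{(p)}$ collapses for a pullback of simply connected spaces with polynomial cohomology. In particular $\mathrm{Tor}_0$ injects into $H^\bullet(F)$. Since $q$ is a unit, this says that the kernel of $H^\bullet(BT_c)\to H^\bullet(F)$ is $(\alpha)$.

Let $O=U(4)/\Gamma$ be the $G$-orbit of the form in Lemma \ref{sylow}. As $d\ge3$, the group $\Gamma$ is finite. Let $\pi:\mc{O}\to F$ be the pullback of the bundle $O_G\to BG$. A cocycle representing $\alpha_i$ is the coboundary of a cochain on $O_G$, and also of a cochain on $F$. The difference of the two cochains defines a class $\omega_i\in H^{2i-1}(\mc{O})$.

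The restriction of $\omega_i$ to a fiber $O$ transgresses to $\alpha_i$. Its pullback to $U(4)$ is therefore the suspension of $\alpha_i|_{h=0}=n_ic_i$. The suspensions of the $c_i$ are the standard exterior generators, so
$$\pi_*(\omega_1\omega_2\omega_3\omega_4)=\pm\,n_1n_2n_3n_4/|\Gamma|\in\mb{Z}_{(p)}.$$
This is a unit by Lemma \ref{sylow}. Hence $\pi^*$ is injective, by the projection formula. An element of $I$ vanishes on $\mc{O}$ because $O\subset W\setminus\Delta$. So it vanishes on $F$, and lies in $(\alpha)$.
\end{proof}

\section{Multiple point classes}\label{sec:multiple}
Let a torus $T$ act on a smooth projective variety $X$, put $S=A^\bullet_T$, and let $E$ be an equivariant vector bundle on $X$. Write $E^{[k]}$ for the tautological bundle on $\Hilb^kX$, and $\Hilb^k_{\sm}X$ for the closure of the locus of reduced subschemes.

\begin{defn}
Let $\mc{V}_k(E)\subset S$ be the ideal generated by the classes $\int_\gamma\ctop(E^{[j]})$ with $1\le j\le k$ and $\gamma\in A^T_\bullet(\Hilb^jX)$. Put $\mc{V}(E)=\bigcup_k\mc{V}_k(E)$.
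\end{defn}

Suppose a representation $B$ maps equivariantly to $H^0(X,E)$, and let $\Delta_B\subset B$ be the set of sections with a zero. Localizing $\ctop(E^{[j]})$ by its tautological section over $\Hilb^jX\times B$ gives
\begin{equation}\label{supported}
\mc{V}(E)\subset\operatorname{im}\big(A^T_\bullet(\Delta_B)\to A^T_\bullet(B)=S\big).
\end{equation}

\subsection{Generators}
\begin{lem}\label{generators}
If $k$ is not a power of $p$, then $\mc{V}_k(E)=\mc{V}_{k-1}(E)$. If $X=\mb{P}^3$, then $\mc{V}_k(E)$ is generated by $\mc{V}_{k-1}(E)$ and the classes
$$\int_{\Hilb^k_{\sm}\mb{P}^n}\ctop(E^{[k]})\,c_{i_1}(\OO^{[k]})\cdots c_{i_l}(\OO^{[k]}),$$
where $\mb{P}^n$ runs through a flag of coordinate subspaces.
\end{lem}
\begin{proof}
Call a subvariety of $(\Hilb^kX)_T$ \emph{decomposable} if its generic subscheme has a proper nonempty closed subscheme over the $p$-special closure of the function field. Such a subvariety has a proper cover of degree prime to $p$ on which $E^{[k]}$ surjects onto the pullback of some $E^{[j]}$ with $1\le j<k$. It therefore contributes to $\mc{V}_{k-1}(E)$. For any other subvariety, the generic subscheme is the spectrum of a field, so $k=p^n$. If $X=\mb{P}^3$, this subscheme lies in a single cell of the flag.

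We use excision and induction on the dimension of the cell. It is then enough to show that the equivariant Chow group of the unordered configuration space of a cell is generated by decomposable subvarieties and polynomials in the $c_i(\OO^{[k]})$. This group is a quotient of $S\otimes A^\bullet(BS_k)$. Transfers from intransitive subgroups give decomposable cycles, and $\OO^{[k]}$ corresponds to the permutation representation.

The Sylow subgroup $\Sigma_n=\mu_p\wr\Sigma_{n-1}$ of $S_k$ acts monomially on $\mb{A}^{p^{n-1}}$. Stratify this space by the vanishing of coordinates. The origin contributes the multiples of the top Chern class $u_n$. The open torus contributes classes from $B\Sigma_{n-1}$. The other strata contribute transfers from intransitive subgroups. The integer $p$ is also such a transfer. So, modulo these transfers, $A^\bullet(B\Sigma_n)$ is an $\mb{F}_p$-algebra generated by $u_1,\ldots,u_n$.

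On the regular subgroup $(\mb{Z}/p)^n\subset\Sigma_n$, modulo $p$, the transfers vanish. The $u_i$ are algebraically independent there, since $u_i$ is a polynomial in the first $i$ characters that is monic in the $i$th. A class from $BS_k$ restricts to a $GL_n(\mb{F}_p)$-invariant. By Dickson's theorem, this is a polynomial in the Chern classes of the permutation representation. After subtracting that polynomial, the class restricts on $\Sigma_n$ to a sum of transfers from intransitive subgroups. Transferring from $\Sigma_n$ to $S_k$ finishes the proof.
\end{proof}

\subsection{Formula for $p$ points}
Put $\phi(y)=y^p-sy$. If $\epsilon_l$ and $t_i$ are the Chern roots of $E$ and $T_X$, define
$$\Psi(E)=\int_X\prod_l\phi(\epsilon_l)\prod_i\frac{t_i}{\phi(t_i)}\in S((s^{-1})),\qquad \vartheta_b(E)=\frac1p\,[s^{-b}]\,\Psi(E)\quad(b\ge0).$$
The coefficients of $\Psi(E)$ lie in $\mc{V}_1(E)$.

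\begin{lem}\label{ppoint}
Suppose $E$ is globally generated and $\mc{V}_1(E)\subset(p)$. Then $\vartheta_b(E)\in S$, and
$$\vartheta_b(E)\equiv(-1)^{b+1}(p-1)!\int_{\Hilb^p_{\sm}X}\ctop(E^{[p]})\,c_{p-1}(\OO^{[p]})^b\pmod{\mc{V}_1(E)}.$$
The other monomials in the $c_i(\OO^{[p]})$ give elements of $\mc{V}_1(E)$.
\end{lem}
\begin{proof}
Let $B=H^0(X,E)$, and let $Y\subset X^p\times B$ be the zero scheme of the tautological section of $E^{\boxplus p}$. The cyclic group $C$ of order $p$ acts on $Y$. Write $A^\bullet_C=\mb{Z}_{(p)}[u]/(pu)$. The fixed locus $Y^C$ is a vector bundle over $X$, so its cycles push forward to $\mc{V}_1=\mc{V}_1(E)$.

Given $\omega\in A^{T\times C}_\bullet(Y)$, restrict it to $(Y\setminus Y^C)/C$, extend it to $Y/C$, and push forward to $B$. This defines $\Pi(\omega)\in S/\mc{V}_1$. Let $\ell(\omega)\in(A^T_\bullet(Y^C)/p)[u^{\pm1}]$ be the localization of $\omega$. We claim that
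$$p\,\Pi(\omega)\equiv\int\omega|_{u=0}-\int[u^0]\,\ell(\omega)\pmod{p\mc{V}_1}.$$
By excision, it is enough to check two kinds of classes. For classes from $Y^C$, both sides vanish. The other classes are $C$-invariant cycles $\omega$ on $Y_T$ with no component in $Y^C_T$. For these $\int\omega=p\Pi(\omega)$, and $[u^0]\ell(\omega)=0$ because the fixed locus of the support has smaller dimension.

Take for $\omega$ the localized top Chern class times $u^{(p-1)b}$. With $s=u^{p-1}$, localization on the smooth variety $X^p\times B$ gives
$$\ell(\omega)=s^b\,\frac{\prod_l(\epsilon_l^{p-1}-s)}{\prod_i(t_i^{p-1}-s)}\cap[Y^C].$$
Also $\int\omega|_{u=0}$ is $0$ or $(\int\ctop E)^p$, so it lies in $p\mc{V}_1$. Hence $\Pi(\omega)=-\vartheta_b(E)$.

Over tuples of distinct points, $X^p/C$ is a cover of $\Hilb^pX$ of degree $(p-1)!$, on which $c(\OO^{[p]})=1-u^{p-1}$. On a cycle lying over the other tuples, the generic section has a zero of degree less than $p$. Such a cycle contributes to $\mc{V}_1$.
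\end{proof}

\subsection{An operation on cobordism}
Write $\eu{\chi}$ for the cobordism Euler class of a character or line bundle $\chi$. Then $MU^\bullet(BT)$ is a power series ring over the Lazard ring in the classes $\eu{\chi}$ of a basis of characters. Let $X$ be a smooth projective toric variety and $E$ a sum of equivariant line bundles. Write $[X,E]\in MU^\bullet(BT)$ for the integral of the Euler class of $E$, and put
$$\Theta(X,E)=\sum_{k\ge0}z^k\int_{\Hilb^k_{\sm}X}\ctop(E^{[k]})\prod_{l\ge1}\Big(\sum_i\zeta_l^i\,c_i(\OO^{[k]})\Big).$$

\begin{prop}\label{operation}
For each $c\in\mb{Z}$ there is a homomorphism $\Theta$ from the additive group $MU^{2c}(BT)$ to the multiplicative group $1+zS[[z,\zeta_1,\zeta_2,\ldots]]$. It is natural in $T$ and satisfies $\Theta([X,E])=\Theta(X,E)$.
\end{prop}
\begin{proof}
We may use the largest torus acting on $(X,E)$. By localization, $\Theta(X,E)$ is a product over the fixed points of $X$ of series $L(t;\epsilon)$. Here $L$ is the same integral for $\mb{A}^n$, with tangent weights $t_i$ and fiber weights $\epsilon_l$. It has three evident properties.
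\begin{itemize}
\item Its coefficients lie in $\mb{Q}[t_i^{\pm1},\epsilon_l]$, because $\Hilb^k\mb{A}^n$ is proper over the vector space $(\mathrm{Sym}^k\mb{A}^1)^n$.
\item $L=1$ when some $\epsilon_l=0$, because $\OO^{[k]}$ has a nowhere zero section.
\item $L(t,w;\epsilon,w)=L(t;\epsilon)$, because the last coordinate cuts out $\Hilb^k_{\sm}\mb{A}^n$ from $\Hilb^k_{\sm}\mb{A}^{n+1}$, generically transversally.
\end{itemize}

Let $f$ be a coefficient of $\log L$. We claim that $f$ has at most a simple pole along $t_1=0$. By the third property we may assume that $E$ has positive rank. Apply the product formula to sums of line bundles on the total space of $\bigoplus_{i\ge2}\OO(a_i)$ over $\mb{P}^1$. The torus scaling the fibers has proper fixed locus, so no multiple of $t_1$ need be inverted. Thus
$$f(t_1,t_i;\epsilon_l)+f(-t_1,t_i-a_it_1;\epsilon_l-a'_lt_1)$$
is regular along $t_1=0$ for all integers $a_i,a'_l$. Subtract the case $a=a'=0$. If the pole had order at least $2$, all partial derivatives of its leading coefficient would vanish. That coefficient would be constant, hence zero by the second property. This proves the claim.

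So $\Phi=f\prod t_i/\prod\epsilon_l$ is a polynomial. It is symmetric in each set of variables and has the cancellation property. It is therefore a polynomial in the Chern classes of $E-T_X$ \cite{Stembridge}. By cancellation, one polynomial serves for all $n$ when $c=\operatorname{rk}E-n$ is fixed. The coefficients of $\log\Theta(X,E)$ are thus of the form $\int_X\ctop(E)\,\Phi(E-T_X)$. These are obtained from $[X,E]$ by rational Landweber--Novikov operations followed by the map to cohomology.

This defines $\Theta$, additive and natural, with rational coefficients. The Lazard ring is generated by the classes $[\mb{P}^i\times\mb{P}^j,\OO(1,1)]$. So the classes $[X,E]$ span $MU^{2c}(BT)$ topologically, and $\Theta$ is integral.
\end{proof}

\begin{defn}
Let $\Omega=MU^\bullet(BT)$. For a homogeneous ideal $\mf{a}\subset S$, let $\Omega(\mf{a})$ be the ideal spanned by the homogeneous $\rho\in\Omega$ such that $\Theta(\rho\eta)\equiv1\pmod{\mf{a}}$ for every torus $T'$ and every homogeneous $\eta\in MU^\bullet(B(T\times T'))$.
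\end{defn}

\begin{lem}\label{rules}
The following hold.
\begin{enumerate}
\item $\eu{\chi}\,\Omega(\mf{a})\subset\Omega(\chi\mf{a})$ for every character $\chi$.
\item $p\,\Omega(\mf{a})\subset\Omega\big(p\mf{a}+(a^p:a\in\mf{a})\big)$.
\item If $\mf{a}$ contains the right side of \eqref{supported}, then $[X,E\oplus E']\in\Omega(\mf{a})$ for every sum of line bundles $E'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), first let $\chi$ be a new variable. Then $\Theta(\eu\chi\rho\eta)$ is $1$ modulo $\chi$ by naturality, and it is $1$ modulo $\mf{a}$. So it is $1$ modulo $\chi\mf{a}$, and we may specialize $\chi$. Item (2) is the binomial theorem. Item (3) follows as \eqref{supported} does, on the products $X\times X'$.
\end{proof}

\section{Formulas and initial reductions}\label{sec:reductions}
From now on $p\mid q$. Put $N=p^v$ and $M=p^{v-1}$.

Since $p\nmid d$, the lattice spanned by the weights of $W$ has the $p$-local basis $dx_i+h$. By Section \ref{sec:equivariant} we may set $h=0$, and then replace $b_i$ by $c_i$ in the homogeneous relations of Theorem \ref{main}. Now $c_4\in I$, so we may also set $x_0=0$. For the rest of the paper,
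$$T=\Gm^3,\qquad S=\mb{Z}_{(p)}[x_1,x_2,x_3],\qquad R=\mb{Z}_{(p)}[c_1,c_2,c_3],\qquad(\alpha)=(q^3c_1,q^2c_2,qc_3).$$
We write $I$ both for the ideal of $R$ and for its extension to $S$.

The gradient of a form is a section of $E=\bigoplus_{i=0}^3\OO(q)\otimes x_i$. Put $\mc{V}_k=\mc{V}_k(E)$ and $\mc{V}=\mc{V}(E)$. Then $(\alpha)=\mc{V}_1\subset\mc{V}\subset I$.

\subsection{A formula modulo $p$}
Let $E'=\bigoplus_{i=0}^3\OO(pm_i)\otimes x_i$, with $m_0>0$ and $m_i\ge0$. Write $\phi_i=\phi(x_i)$. The map $\phi$ is additive modulo $p$, so localization gives
\begin{equation}\label{modp}
\frac{\Psi(E'\oplus\OO(1)^a)}{pm_0}\equiv-s\sum_{j=1}^3x_j\phi_j^a\prod_{i\ne0,j}\frac{\phi_i}{\phi_j-\phi_i}\pmod p.
\end{equation}
For $a=0$, substitute $sx_j=x_j^p-\phi_j$. The terms coming from $\phi_j$ sum to zero. Letting $s\to\infty$, we find for odd $p$ that
\begin{equation}\label{firstclass}
\vartheta_0(E')\equiv-m_0\,c_3h_{p-3}=-m_0\,g_1\pmod p.
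\end{equation}

\subsection{The ideal $J$}
If $p=2$, put $g_1=g_2=c_1c_3$. For every $p$, let $J=(p,g_1,g_2)\subset S$. For a subgroup $D\subset T[p]$, let $P_D$ be the prime ideal generated by $p$ and the characters trivial on $D$. We consider three types of subgroups.
\begin{enumerate}
\item[(a)] $D\cong\mu_p^2$ with $P_D=(p,x_3)$, up to permuting the variables.
\item[(b)] $p=2$ and $D\cong\mu_2^2$ with $P_D=(2,c_1)$.
\item[(c)] $p\ge5$ and $D\cong\mu_p$, with distinct nonzero weights on $X_1,X_2,X_3$.
\end{enumerate}

\begin{lem}\label{Jlemma}
For every $n\ge1$, the associated primes of $(p,g_1^n,g_2^n)$ are the primes $P=P_D$ of types (a), (b), (c). In types (a) and (b), $JS_P=PS_P$. In type (c) there are regular parameters $p,g_1,u$ of $S_P$ with $JS_P=(p,g_1,u^2)$.
\end{lem}
\begin{proof}
This is clear for $p=2$, and for $p=3$, where $J=(3,c_3)$. Let $p\ge5$. The forms $g_1/c_3$ and $g_2/c_3$ have degrees $p-3$ and $2p-4$. On $x_3=0$ they restrict to $h_{p-3}(x_1,x_2)$ and $(x_1x_2)^{p-2}$. So the curves they define in $\mb{P}^2_{\mb{F}_p}$ do not meet on $c_3=0$, and have no common component.

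Multiplied by the Vandermonde determinant, the two forms become, up to sign,
$$\det(1,\ x_i^{p-1}-1,\ x_i)\qquad\text{and}\qquad\det(1,\ x_i^{p-1}-1,\ x_i^p).$$
At each of the $(p-2)(p-3)$ points of $\mb{P}^2(\mb{F}_p)$ with distinct nonzero coordinates, both determinants vanish and have the same nonzero differential. By B\'ezout's theorem these are all of the intersection points, and each has multiplicity $2$. Finally, modulo $p$, the ideal $(g_1^n,g_2^n)$ is the intersection of $(c_3^n)$ with the complete intersection $((g_1/c_3)^n,(g_2/c_3)^n)$.
\end{proof}

\subsection{Test ideals}
Put $J_0=J$ and $J_{j+1}=pJ_j+(a^p:a\in J_j)$. Thus $J_j$ is generated by $p^{j+1}$ and the elements $p^kg^{p^{j-k}}$, where $0\le k\le j$ and $g$ runs through generators of $J$.

\begin{defn}
The \emph{test ideals} are the following ideals of $S$, and their images under permutations of $x_1,x_2,x_3$:
\begin{align*}
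Q_P&=S\cap J_{v-1}S_P&&\text{for $P$ of type (a), (b) or (c)},\\
Q'&=(x_3,\ NM),\\
Q_0&=(x_2+qx_1,\ x_3-q^2x_1,\ N^3),\\
Q_1&=(x_2-(1+N)x_1,\ x_3+qx_1,\ N^2),\\
Q_a&=(x_2-ax_1,\ x_3,\ N^2)&&\text{for }2\le a\le p-1.
\end{align*}
\end{defn}

By Lemma \ref{Jlemma}, $J_{v-1}S_P$ is a monomial ideal in regular parameters. For $k<v$, its $k$th layer is generated by $g_1^{M/p^k}$ and $g_2^{M/p^k}$. Counting exponents also gives
\begin{equation}\label{order}
P^M\subset Q_P\ \text{ in types (a), (b)},\qquad P^{3M-1}\subset Q_P\ \text{ in type (c)}.
\end{equation}

\begin{lem}\label{groups}
$I\subset Q_0\cap Q_1$.
\end{lem}
\begin{proof}
The ideal $I$ restricts to zero on any subgroup of $T$ that fixes a smooth form. The group $\mu_{N^3}$ with weights $(0,1,-q,q^2)$ fixes the smooth form $X_0^d+X_0X_3^q+X_3X_2^q+X_2X_1^q$.

Choose $0<j<N$ with $N^2\mid q+jN$. The group $\mu_{N^2}$ with weights $(0,1,1+N,-q)$ fixes the monomials
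$$X_0^d,\quad X_0X_3^q,\quad X_3X_1^q,\quad X_3X_2^q,\quad X_0X_1^{q-j}X_2^j.$$
Their base locus is the line $X_0=X_3=0$ together with the point $[0:0:0:1]$. For a general combination $f$, the derivatives $\partial_0f$ and $\partial_3f$ have no common zero there. So $f$ is smooth by Bertini's theorem.
\end{proof}

\section{Multiple point classes of the discriminant}\label{sec:tests}
In this section we prove the following.

\begin{prop}\label{virtualtests}
$\mc{V}$ is contained in every test ideal.
\end{prop}

For $g\in MU_T^\bullet(\mb{P}^3)$, put
$$\rho_g=\int_{\mb{P}^3}g\,\eu{qt}\eu{qt+x_1}\eu{qt+x_2}\eu{qt+x_3}\in\Omega.$$
By Lemma \ref{generators} and Proposition \ref{operation}, we have $\mc{V}\subset\mf{a}$ as soon as every $\rho_g$ lies in $\Omega(\mf{a})$. We write
$$y=\eu{qt},\quad r=\eu{pt},\quad r_i=\eu{px_i},\quad\mf{p}=(r_1,r_2,r_3),\quad\kappa_n(\chi)=\eu{n\chi}/\eu\chi.$$
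Recall that $\eu\chi-\eu{\chi'}$ is a unit multiple of $\eu{\chi-\chi'}$, and that $\eu{t-x_i}$ is the class of the plane $X_i=0$. Lemma \ref{rules} gives
\begin{equation}\label{gain}
p^i\,\mf{p}^j\,\Omega(\mf{a})\subset\Omega(p^{i+j}\mf{a})\qquad(i\ge0,\ j\ge1).
\end{equation}
The $p$-series of a formal group law satisfies $[p](r)\in(pr,r^p)$. By induction, $y=[q/p](r)$ therefore satisfies
\begin{equation}\label{expand}
y\in\tfrac qp\,r+(Mr^2)+\sum_{i=1}^{v-1}\big(p^{v-1-i}r^{p^i}\big).
\end{equation}

\subsection{The ideals $Q_P$}
Let $\mf{b}\subset\Omega$ be the image under $\int_{\mb{P}^3}$ of the product ideal $r\prod_{i=1}^3(r,\eu{x_i})$.

\begin{lem}\label{blemma}
$\mf{b}\subset\Omega(J)$.
\end{lem}
\begin{proof}
The product ideal is generated by the Euler classes of the bundles $E'$ of \eqref{modp} with $p\nmid m_0$ and all $m_i$ large. Fix $D$ of type (a), (b) or (c), and put $P=P_D$ and $B=H^0(E')^D$. By Lemmas \ref{rules} and \ref{Jlemma}, it is enough to show that the classes supported on $\Delta_B$ lie in $JS_P$. Since $T$ acts on $B$ through $T/D$, an invariant subvariety of codimension $c$ has its class in $P^c$.

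At a point with stabilizer $D_0\subset D$, the space $B$ generates the $D_0$-invariant part of the fiber of $E'$. The rank of this part is the multiplicity of the trivial character of $D_0$ in $V$. In all three types, no character has larger multiplicity. So the rank exceeds the dimension of each component of $(\mb{P}^3)^{D_0}$, and $\Delta_B\ne B$. This settles types (a) and (b).

In type (c), the sections vanishing at the $j$th coordinate point form a hyperplane of class $pm_0x_j$. The sections vanishing at some free orbit form an irreducible set. So the classes supported on $\Delta_B$ lie in $(p,\ell)+P^2$ for a single $\ell\in P$. This ideal contains $g_1$, by \eqref{supported}, Lemma \ref{ppoint} and \eqref{firstclass}. Hence its localization at $P$ is $JS_P$.
\end{proof}

\begin{proof}[Proof that $\rho_g\in\Omega(Q_P)$]
We have $\eu{qt+x_i}\equiv\eu{x_i}\pmod y$. So the integrand of $\rho_g$ is a sum of multiples of $y^n$ times $4-n$ of the three classes $\eu{x_i}$, with $n\ge1$. Expand each factor $y$ by \eqref{expand}. A term that uses a multiple of $Mr$ integrates into $M\mf{b}$, which lies in $\Omega(J_{v-1})$ by Lemmas \ref{rules} and \ref{blemma}.

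In the remaining terms $v\ge2$, and $y^n$ is replaced by $p^lr^j$ with $j\ge2n$ and $l+j\ge nv$. We show that all but one kind of these lie in $\Omega(MJ)\subset\Omega(J_{v-1})$. Note that $\mf{p}\subset\Omega(J)$.

\emph{Terms with $n\ge2$.} Since $r\prod_i(r-r_i)=0$ on $\mb{P}^3$, we have $r^j\in\mf{p}^{j-3}r^3+\mf{p}^{j-2}$. By \eqref{gain} and Lemma \ref{blemma}, the integral lies in $\Omega(p^{2v-3}J)$ if $n=2$, and in $\Omega(p^{3v-3})$ if $n\ge3$. Both are contained in $\Omega(MJ)$.

\emph{Terms with $n=1$.} Here $j=p^i$ and $l=v-1-i$. Define $C$ by $\eu tC=\prod\eu{x_i}-\prod(\eu{x_i}-\eu t)$. The last product is killed by $r$. So, with $\mb{P}^2=\{X_0=0\}$,
$$\int_{\mb{P}^3}r^j\eu{x_1}\eu{x_2}\eu{x_3}\,g=\int_{\mb{P}^2}r^jCg\qquad(j\ge1).$$
On $\mb{P}^2$ we have $\prod_i(r-r_i)=0$, so $r^j\in\mf{p}^{j-2}r^2+\mf{p}^{j-1}$. If $j\ge3$, then $j-2\ge i$, and the term lies in $\Omega(MJ)$.

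\emph{The term with $n=1$ and $j=p=2$.} We may assume $P=(2,x_3)$ or $P=(2,c_1)$. Write
$$r^2=(r-r_1)(r-r_2)+(r_1+r_2)r-r_1r_2.$$
The last two summands again contribute to $\Omega(MJ)$. The first is supported at the point $[0:0:0:1]$. It contributes a multiple of
\begin{equation}\label{twoterm}
\tfrac M2\,\kappa_2(x_3-x_1)\,\kappa_2(x_3-x_2)\,\eu{x_1}\eu{x_2}\;g|_{t=x_3}.
\end{equation}
Let $\{i,i'\}=\{1,2\}$. Then $\kappa_2(x_3-x_i)\eu{x_i}\in(\eu{x_3},\mf{p})$. Also $\kappa_2(x_3-x_i)\eu{x_{i'}}\in(\eu{c_1},\mf{p})$, because $x_{i'}=c_1-2x_i-(x_3-x_i)$. For either $P$, it follows that \eqref{twoterm} lies in $\frac M2\Omega(P^2)$. As $P^2S_P=J_1S_P$, this is contained in $\Omega(Q_P)$.
\end{proof}

\subsection{The ideals $Q'$ and $Q_a$}
Restrict to the subtorus $x_3=0$, and let $L$ be the line $X_0=X_3=0$. Its class is $\eu t^2$, so
\begin{equation}\label{online}
\rho_g=\int_L\kappa_q(t)^2\eu{qt+x_1}\eu{qt+x_2}\,g.
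\end{equation}

\begin{proof}[Proof that $\rho_g\in\Omega(Q')$]
Let $\mf{m}=(\eu t,\eu{x_1},\eu{x_2})$. On $L$ we have $\eu{x_1}\eu{x_2}\in\eu t\mf{m}$. So the integrand lies in $\kappa_q(t)\,y\,\mf{m}=\kappa_p(t)(y^2/r)\mf{m}$. Moreover $r^j\in\mf{p}^{j-1}(r-r_1)+\mf{p}^j$, and
$$\int_L\kappa_p(t)(r-r_1)\mf{m}\ \subset\ \kappa_p(x_2)\,\kappa_p(x_2-x_1)\cdot\big(\eu{x_2},\eu{x_2-x_1}\big)\ \subset\ \mf{p}.$$
Thus $\int_L\kappa_p(t)r^j\mf{m}\subset\mf{p}^j$ for $j\ge1$. By \eqref{expand}, $\rho_g$ lies in the sum of the ideals $p^{2v-2-i-i'}\mf{p}^{p^i+p^{i'}-1}$ with $0\le i,i'<v$. By \eqref{gain}, each of these is contained in $\Omega(p^{2v-1})$.
\end{proof}

\begin{proof}[Proof that $\rho_g\in\Omega(Q_a)$ for $2\le a\le p-1$]
Restrict further to $x_1=x$, $x_2=ax$. Since $a$ and $a-1$ are units, $\eu{x_1-x_2}$ is a unit multiple of $\eu x$. Likewise $\kappa_q(ax)/\kappa_q(x)$ is a series with constant term $1$. Summing \eqref{online} over the two fixed points gives $\rho_g=\kappa_q(x)^2\eu x\,U$. Here $U$ is a power series in $\eu x$ whose constant term is that of $g$ times
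$$\frac{d(q+a)-da(qa+1)}{1-a}=qd(1+a).$$
So $\rho_g\in(q\eu{qx},\eu{qx}^2)$, and this ideal lies in $\Omega(N^2)$ by Lemma \ref{rules}.
\end{proof}

Together with Lemma \ref{groups}, this proves Proposition \ref{virtualtests}.

\section{Excision of the discriminant}\label{sec:excision}
We now pass from $\mc{V}$ to $I$.

\begin{prop}\label{alltests}
$I$ is contained in every test ideal. If $p\ge5$, then in degrees less than $4p-8$ the ideal $I$ is generated by $\mc{V}$ and, when $q=p$, the coefficients of $\tau$.
\end{prop}

\subsection{Exceptional pairs}
Fix a subgroup $D\subset T[p]$, and let $K\supset\mb{C}$ be a $p$-special field.

\begin{defn}
A \emph{minimal pair} $(f,Z)$ over $K$ is a form $f\in W^D(K)$ together with a nonempty $D$-invariant finite $K$-subscheme $Z\subset\Sing f$ of least length. It is \emph{exceptional} if the gradient map $W^D\otimes K\to H^0(Z,E)^D$ is not surjective. Its \emph{codimension} is that of the smallest closed $T$-invariant subset of $W^D$, defined over $\mb{C}$, that contains $f$.
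\end{defn}

In a minimal pair $Z$ is reduced, and $D\times\mathrm{Gal}(\bar K/K)$ permutes its geometric points transitively. Their number $|Z|$ is thus a power of $p$. Each coordinate vanishes either everywhere or nowhere on $Z$.

Let $\Sigma_k\subset(\Hilb^k\mb{P}^3)^D\times W^D$ be the scheme of pairs with $Z\subset\Sing f$. Call a subvariety of $(\Sigma_k)_T$ \emph{exceptional} if its generic point is an exceptional minimal pair over the $p$-special closure of its function field.

\begin{lem}\label{criterion}
Let $Q\supset\mc{V}$ be a homogeneous ideal, assumed $P_D$-primary if $D\ne1$. If every exceptional subvariety pushes forward into $Q\subset A^T_\bullet(W^D)=S$, then $I\subset Q$.
\end{lem}
\begin{proof}
By restriction to $W^D\setminus\Delta$, every element of $I$ is the class of a cycle on $(\Delta\cap W^D)_T$. Each subvariety of that space lifts birationally to some $(\Sigma_k)_T$. We show by induction on $k$ that every subvariety $Y\subset(\Sigma_k)_T$ pushes forward into $Q$.

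If the generic pair of $Y$ is not minimal, then a proper cover of $Y$ of degree prime to $p$ maps to $\Sigma_j$ with $j<k$, and induction applies. If $Y$ is exceptional, the hypothesis applies. These two cases include every $Y$ lying over the complement of the open set $H^\circ$ on which $W^D$ generates the bundle $F=(E^{[k]})^D$.

Over $H^\circ$, the scheme $\Sigma_k$ is a vector bundle. So, up to cycles already treated, $[Y]$ is the localized top Chern class of $F$ applied to $\gamma\times W^D$, for some $\gamma\in A^T_\bullet((\Hilb^k\mb{P}^3)^D)$. This class pushes forward to $\int_\gamma\ctop(F)$, which lies in $\mc{V}$ if $D=1$.

In general write $E^{[k]}=F\oplus F'$. On a dense open subset of any invariant subvariety, $F'$ has a frame of eigenvectors whose characters are nontrivial on $D$. These characters are units in $S_{P_D}$. By induction on dimension, $\ctop(F')$ acts surjectively on the Chow group localized at $P_D$. Hence $\int_\gamma\ctop(F)\in S\cap\mc{V}S_{P_D}\subset Q$.
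\end{proof}

\begin{lem}\label{geometry}
Let $(f,Z)$ be a minimal pair.
\begin{enumerate}
\item Its codimension is at least the rank $H^D_Z$ of $W^D\otimes K\to H^0(Z,\OO(d))$.
\item If it is exceptional, then $|Z|>d/2$, and so $|Z|\ge N$. If moreover $|Z|\le q$, then $Z$ lies on a $D$-invariant line defined over $K$, on which $f$ vanishes.
\item Suppose $p\ge5$, $|D|\le p$ and $|Z|\ge p^2$. Then for $3\le j\le q$,
$$H_Z(j)\ge\min\big(4j-2,\ |Z|-3(q-j)-3\big).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply a $\mb{C}$-derivation of $\bar K$ to the equation $f(z)=0$, where $z\in Z(\bar K)$. Since $z$ is a singular point, the form obtained by differentiating the coefficients of $f$ vanishes at $z$. This bounds the generic tangent space of the closure of $f$. Apply this to the generic $T$-translate of $f$.

(2) We may assume $|Z|\le q$. The double points supported on $Z$ impose dependent conditions in degree $d$. A linear dependence uses one functional at each point, so some subscheme of length at most $2$ at each point is already dependent. By (H1), a line contains at least $(d+2)/2$ points of $Z$. Two such lines would contain more than $q$ points, so the line is unique. By transitivity it contains $Z$. The restriction of $f$ to it has more than $d/2$ double roots, so it is zero.

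(3) We use (H2). If $\delta(j)\ge4$, then $\delta(i)\ge\min(i+1,4)$ for $i\le j$, and $H_Z(j)\ge4j-2$. Otherwise $\delta(i)\le3$ for all $i\ge j$. Suppose $\delta(i+1)=\delta(i)>0$ for some $i\ge q$. Then the partial derivatives of $f$ vanish on a curve of degree at most $3$ defined over $K$. As $p\ge5$, this curve has a $K$-point. Its $D$-orbit is shorter than $Z$, contradicting minimality. So $\sum_{i>q}\delta(i)\le3$, and $|Z|\le H_Z(j)+3(q-j)+3$.
\end{proof}

\subsection{Proof of Proposition \ref{alltests}}
The ideals $Q_0$ and $Q_1$ were treated in Lemma \ref{groups}. For the others we apply Lemma \ref{criterion} and Proposition \ref{virtualtests}. Throughout, $(f,Z)$ is an exceptional pair. We begin with three observations.

(i) A cycle supported on an invariant subset of codimension $c$ in $W^D$ has its class in $P_D^c$.

(ii) Suppose $D=T'[p]$ for a subtorus $T'$ of $\{x_3=0\}$. Then the class of an invariant subvariety of $\Delta\cap W^D$, of codimension $c$ in $W^D$, restricts on $T'$ to a multiple of $Mp^c$. Indeed, it is a form of degree $c$ in the characters of $T'/D$. Its coefficients are divisible by $M$, because $T'[N]/D$ fixes the smooth form $X_0^d+X_0X_1^q+X_3^d+X_3X_2^q$.

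(iii) Suppose $D\cong\mu_p$ acts freely on $Z$ with at least two orbits, and that its nontrivial characters have multiplicity at most one in $V$. Then $H^D_Z\ge2$. Otherwise, by (H1), a line contains at least $d+2$ of the $2p$ points of two orbits. It meets each of its $D$-translates in at least two points, so it is invariant. It has more than $q$ singular points, so it lies in $\Sing f$. It contains a coordinate point, which contradicts minimality.

\subsubsection{Types (a) and (b), and the ideal $Q'$}
We show that the codimension is at least $M$. This suffices for $Q_P$ by (i) and \eqref{order}. It suffices for $Q'$ by (ii), since $M\ge v$.

First, $Z$ has at least $M$ orbits under $D$. Otherwise it has at most $M/p$, so $|Z|\le N$, and $Z$ lies on an invariant line. Orbits on such a line have at most $p$ points. Then $|Z|\le M$, contrary to Lemma \ref{geometry} (2).

Suppose $Z$ lies on the line $X_0=X_3=0$, or in type (b) on a permutation of it. In type (a), the restrictions of $\partial_0f$ and $\partial_3f$ to the line vary independently among the forms of degree $q/p$ in $X_1^p,X_2^p$. In type (b), the second is instead $X_1X_2$ times a form of degree $q/2-1$ in $X_1^2,X_2^2$. Having $M$ common roots is a condition of codimension $M$.

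Now suppose $Z$ lies on no such line. In type (a), $Z$ lies in a chart such as $X_0=1$. Polynomials of degree less than $M$ in $X_1^p,X_2^p,X_3$ come from $W^D$ and separate $M$ orbits. So $H^D_Z\ge M$.

In type (b), the stabilizers of points of $Z$ act trivially on $\OO(d)$. Take $M$ orbits, which have at most $2N$ points. A line containing $d+2$ of these points contains three points of one orbit, so it is invariant. This is impossible, as orbits on invariant lines have at most two points. By (H1), $H^D_Z\ge M$.

\subsubsection{Type (c)}
Here $D$ acts freely on $Z$. Suppose first that $|Z|\ge pN$. We show that $H^D_Z\ge3M-1$, which suffices by (i) and \eqref{order}. For $v=1$ this is (iii).

For $v\ge2$, Lemma \ref{geometry} (3) with $j=d-(p-1)$ gives $H_Z(j)\ge3N$, because $N\ge5p$. So some character of $D$ occurs at least $3M$ times in degree $j$ of the coordinate ring of $Z$. Two coordinates vanish nowhere on $Z$, and their monomials of degree $p-1$ realize every character. Hence $H^D_Z\ge3M$.

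Now suppose $|Z|=N$. Then $q=N$, and $Z$ lies on a coordinate line on which $f$ vanishes. An invariant form that vanishes at $[1:0:0:0]$ is singular there. So by minimality we may take the line to be $X_0=X_3=0$.

On this line, $\partial_0f$ and $\partial_3f$ are multiples of the equation of $Z$, and they have different $D$-weights. The first is nonzero, as otherwise $[0:1:0:0]$ would be singular. So the second is zero. Thus $f$ lies in the linear subspace of $W^D$ where the monomials $X_1^iX_2^j$ and $X_3X_1^iX_2^j$ have coefficient zero. There are $M$ invariant monomials of each kind, so the class of this subspace has the form
$$\prod_{l=0}^{M-1}(u_1+l\chi)(u_2+l\chi),\qquad u_1,u_2\in P,\quad\chi=p(x_2-x_1).$$
Put $G_j(u)=\prod_{l<p^j}(u+l\chi)$. Since $p$ is odd,
$$G_{j+1}(u)=\prod_{l<p}G_j(u+lp^j\chi)\equiv G_j(u)^p\pmod{p^{j+2}}.$$
By induction $G_j(u)\equiv u^{p^j}\pmod{p^{j+1}}$. So the class is $(u_1u_2)^M$ modulo $N$. It lies in $Q_P$, because $u_1u_2\in P^2\subset JS_P$. The class of any cycle in the subspace is a multiple of it.

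\subsubsection{The ideals $Q_a$ with $2\le a\le p-1$}
Take $D=\mu_p$ with weights $(0,1,a,0)$. By (ii), it is enough to show that the codimension is at least $v+1$.

The group $D$ acts freely on $Z$. For otherwise $Z$ lies on the fixed line $X_1=X_2=0$. Then $f$ vanishes on that line, and so is singular along all of it, contrary to minimality.

If $v\ge2$, then $M$ orbits impose independent conditions by (H1). So $H^D_Z\ge M\ge v+1$, as $p$ is odd.

If $v=1$, then by (iii) we may assume that $Z$ is a single orbit. In the charts $X_0=1$ and $X_3=1$, the invariants of degree at most $p$ generate the invariant ring, by Noether's bound. So a free orbit in these charts is not exceptional. Hence $Z$ lies on the line $X_0=X_3=0$. Then $f$ vanishes on this line, and $\partial_0f$ and $\partial_3f$ have a common root on it. These are nontrivial conditions on disjoint sets of coefficients, so the codimension is at least $2$.

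\subsubsection{Small degrees}
Let $p\ge5$ and $D=1$. Let $Q$ be generated by $\mc{V}$, by all forms of degree at least $4p-8$, and, if $q=p$, by the coefficients of $\tau$.

If $|Z|\ge p^2$, then Lemma \ref{geometry} with $j=q$ shows that the codimension is at least $\min(4q-2,p^2-3)\ge4p-8$.

Otherwise $|Z|=p=q$, and $Z$ lies on a line in the surface. The two normal derivatives of $f$ along the line have degree $q$ and vanish on $Z$, so they are linearly dependent. Hence some plane defined over $K$ is tangent to the surface along the line. So the cycle lifts, with degree prime to $p$, to the vector bundle of such forms over the variety of flags $(\text{line}\subset\text{plane})$. This bundle has class $\tau$. The pushforward of any cycle on it therefore lies in the ideal generated by the coefficients of $\tau$. \qed

\section{Proof of the presentation}\label{sec:proof}

\subsection{The $p$-point relations}
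\begin{prop}\label{prelations}
The ideal $\mc{V}_p$ is generated by $(\alpha)$ together with $\theta_1,\theta_2,\theta_3$ if $p$ is odd, and together with $\frac q2c_1c_3$ and $\frac{q^2}2c_1c_2'$ if $p=2$. Here $c_2'=c_2+qc_1^2$.
\end{prop}
\begin{proof}
Put $\vartheta_{a,b}=\vartheta_b(E\oplus\OO(1)^a)\in R$. Restricting $E$ to the plane $X_i=0$ has the same effect in cobordism as adding the summand $\OO(1)\otimes(-x_i)$. Also $\phi(t-x_i)\equiv\phi(t)-\phi_i$ modulo $p$. So, by Lemmas \ref{generators} and \ref{ppoint} and Proposition \ref{operation}, the ideal $\mc{V}_p$ is generated by $(\alpha)$ and the $\vartheta_{a,b}$.

Since $p\vartheta_{a,b}\in(\alpha)$, we can write each $\vartheta_{a,b}$ modulo $(\alpha)$ as
\begin{equation}\label{shape}
\theta=\tfrac qp\,(c_3A+qc_2'B),\qquad A\in\mb{F}_p[c_1,c_2,c_3],\quad B\in\mb{F}_p[c_1,c_2].
\end{equation}
A further multiple of $\frac{q^3}pc_1^n$ is excluded because $\vartheta_{a,b}\in Q_0$. The ideals $Q_P$ show that the \emph{leading part} $c_3A$ lies in $J/p$. Define the \emph{symbol} of $\theta$ to be $\bar\theta=A|_{c_3=0}\,\xi+B$. Substituting $x_3=q\xi$ gives $\theta\equiv\frac{q^2}px_1x_2\,\bar\theta\pmod{q^2}$.

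Make this substitution in the fixed point formula for $\Psi(E\oplus\OO(1)^a)$, divide by $q^2$, and reduce modulo $p$. The zeroth fixed point contributes $0$. The third contributes $-s\xi$ if $a=0$, and $0$ otherwise. The other two contribute
$$s^2\,\frac{\phi_1^{a-1}\phi_2\,x_1(x_1+\xi)-\phi_2^{a-1}\phi_1\,x_2(x_2+\xi)}{\phi_1-\phi_2}.$$
In formulas for symbols, symmetric functions are taken in $x_1,x_2$. Put $w=h_{p-2}$, $\nu_1=x_1^{p-1}$, $\nu_2=x_2^{p-1}$ and $\nu_0=(x_1-x_2)^{p-1}=h_{p-1}$. Then $\nu_0-\nu_1=x_2w$ and $\nu_0-\nu_2=x_1w$. The only poles are at $s=\nu_0,\nu_1,\nu_2$, and partial fractions give
\begin{align*}
c_2\,\bar\vartheta_{0,b}&=\nu_1^{b+1}(x_1+\xi)+\nu_2^{b+1}(x_2+\xi)-\nu_0^{b+1}(c_1+\xi),\\
c_2\,\bar\vartheta_{a,b}&=-(-c_2w)^a\,\nu_0^{b+1}(c_1+\xi)\qquad(a\ge1).
\end{align*}
So $\bar\vartheta_{1,0}=w\nu_0(c_1+\xi)$ divides every $\bar\vartheta_{a,b}$ with $a\ge1$. It also divides
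$$\bar\vartheta_{0,b+2}-(\nu_1+\nu_2)\bar\vartheta_{0,b+1}+\nu_1\nu_2\bar\vartheta_{0,b}=-w^2\nu_0^{b+1}(c_1+\xi).$$
Hence the module of symbols is generated by $\bar\vartheta_{0,0}$, $\bar\vartheta_{0,1}$ and $\bar\vartheta_{1,0}$. For $p=2$ these are $0$, $c_1$ and $c_1(c_1+\xi)$. For odd $p$, using $h_{p-1}h_{p-2}-h_ph_{p-3}=c_1c_2^{p-2}$, we find
\begin{align*}
-\bar\vartheta_{0,0}&=h_{p-3}\xi+2w=\bar\theta_1,\\
(\nu_0+\nu_1+\nu_2)\bar\vartheta_{0,0}-\bar\vartheta_{0,1}&=2c_2^{p-2}\xi-w(\nu_1+\nu_2)=\bar\theta_2,\\
2h_p\bar\theta_1+c_1\bar\theta_2-2\bar\vartheta_{1,0}&=(c_1^2-4c_2)w^2=\bar\theta_3.
\end{align*}

So the $\vartheta_{a,b}$ and the proposed generators span two $R$-modules with the same symbols. An element \eqref{shape} with leading part in $J/p$ and symbol zero has $B=0$ and leading part in $(J/p)\cap(c_3^2)=c_3(J/p)$. The leading parts of the proposed generators generate $J/p$. By Nakayama's lemma, so do those of the $\vartheta_{a,b}$. Multiplication by $c_3$ kills the term with $B$ modulo $(\alpha)$. Hence both modules contain all of these elements with symbol zero, and they coincide.
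\end{proof}

\subsection{Relations from more points}
\begin{prop}\label{higher}
For $0\le k<v$, the layer $\lambda_k(I)$ contains $g_1^{M/p^k}$ and $g_2^{M/p^k}$.
\end{prop}
\begin{proof}
For $k=v-1$ this follows from Proposition \ref{prelations}, so let $k\le v-2$. Put $F=0$ if $p$ is odd, and $F=\OO(1)\otimes(-x_3)$ if $p=2$. Let $g$ be the cobordism Euler class of $F$.

The classes $\frac pq\vartheta_b(E\oplus F)$ generate $J$ modulo $p$. For odd $p$, this follows from the symbols of $\vartheta_{0,0}$ and $\vartheta_{0,1}$. For $p=2$, we have $\vartheta_0(E\oplus F)\equiv\vartheta_{1,0}-x_3^2\vartheta_{0,0}+x_3\vartheta_{0,1}$ modulo $(\alpha)$, and this has leading part $c_1c_3$. By \eqref{modp}, these classes agree modulo $p$ with $\vartheta_b(E_0\oplus F)$, where $E_0=\OO(p)\oplus x_1\oplus x_2\oplus x_3$.

For our choice of $g$, the term \eqref{twoterm} vanishes. So the expansion in Section \ref{sec:tests} gives $\rho_g\equiv M\sigma$ modulo $\Omega(M)$, where
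$$\sigma=\tfrac qN\,[\mb{P}^3,E_0\oplus F]+\int_{\mb{P}^3}r^2g'$$
for some $g'$. The last integral is a combination of classes $[X,E'']$ in which $E''$ is globally generated and has a summand $\OO(p)^2$. For these, $\mc{V}_1(E'')$ and $\Psi(E'')$ are divisible by $p^2$. By Lemmas \ref{generators} and \ref{ppoint},
$$\Theta(\sigma)\equiv1+z^pU\pmod{p,\ z^{p+1}},$$
where $U$ is a series in the $\zeta_l$ whose coefficients generate $J$ modulo $p$. Put $n=M/p^k$. Since $p^{k+1}\mid M$,
$$\Theta(\rho_g)\equiv\big(\Theta(\sigma)^n\big)^{p^k}\equiv1+p^kz^{pn}U^n\pmod{p^{k+1},\ z^{pn+1}}.$$
The coefficients of $\Theta(\rho_g)-1$ lie in $I$. Modulo $p$, the coefficients of $U^n$ are the $n$th powers of those of $U$. The result follows.
\end{proof}

\subsection{Comparison of layers}
\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
Let $I'\subset R$ be generated by the elements in the theorem other than the coefficients of $\tau$. Let $Q$ be the intersection of $R$ with all of the test ideals.

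We have $I\subset Q$ by Proposition \ref{alltests}. We also have $I'\subset Q$. Indeed, the generators in Proposition \ref{prelations} lie in $I$. The elements $p^kg_j^{M/p^k}$ with $k\le v-2$ lie in each $Q_P$ by definition, and they lie in the other test ideals because they are divisible by $c_3^2$.

Put $F_0=c_2(c_1^2-4c_2)h_{p-2}$ for odd $p$, and $F_0=c_1c_2$ for $p=2$. Then $(c_3,F_0)$ is the ideal of symmetric forms over $\mb{F}_p$ that vanish at $(1,a,0)$ for every $a\in\mb{F}_p$. The test ideals and Lemma \ref{Jlemma} show that, in positive degrees,
$$\lambda_k(Q)\subset
\begin{cases}
(g_1^{M/p^k},g_2^{M/p^k})&\text{if }k<v,\text{ by the }Q_P,\\
(c_3)&\text{if }v\le k\le2v-2,\text{ by }Q',\\
(c_3,F_0)&\text{if }k=2v-1,\text{ by }Q_0,\ldots,Q_{p-1},\\
(c_3,c_2)&\text{if }2v\le k<3v,\text{ by }Q_0,\\
(c_3,c_2,c_1)&\text{if }k\ge3v.
\end{cases}$$
For $k\ne2v-1$, the right side lies in both $\lambda_k(I)$ and $\lambda_k(I')$, by Proposition \ref{higher} and the relations $(\alpha)$. For $p=2$ the same holds for $k=2v-1$, by the relation $\frac{q^2}2c_1c_2'$.

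Let $p$ be odd and $k=2v-1$, and work modulo $c_3$. The elements $\theta_3$ and $2(g_2/c_3)\theta_1-(g_1/c_3)\theta_2$ of $I\cap I'$ show that both layers contain
$$F_0\,w\qquad\text{and}\qquad c_2wF_1,\qquad\text{where }F_1=4c_2^{p-2}+h_{p-3}(\nu_1+\nu_2).$$
We have $F_1(1,1)=0$, so $F_1=(c_1^2-4c_2)F_2$ with $\deg F_2=2p-6$. The zeros of $w$ are the points $(1,a)$ with $a\in\mb{F}_p\setminus\{0,1\}$, and there $F_1=2/a\ne0$. So both layers contain $F_0\cdot(w,F_2)$, with $w$ and $F_2$ coprime.

If $p=3$, then $F_2$ is a unit. If $p\ge5$, then $\mb{F}_p[c_1,c_2]/(w,F_2)$ is a complete intersection with socle in degree $(p-2)+(2p-6)-3=3p-11$. Since $\deg F_0=p+2$, both layers contain $(c_3,F_0)$ in degrees at least $4p-8$.

Thus $I=Q=I'$ in all positive degrees if $p\le3$, and in degrees at least $4p-8$ if $p\ge5$.

It remains to treat $p\ge5$ in degrees less than $4p-8$. The $k$-point generators in Lemma \ref{generators} have degree at least $k$, and $4p-8<p^2$. So in these degrees $\mc{V}=\mc{V}_p=I'S$, by Proposition \ref{prelations}. The second assertion of Proposition \ref{alltests} completes the proof.
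\end{proof}

\end{document}
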